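\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\D}{{\cal D}}
\newcommand{\cL}{{\mathsf L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\NC}{N_{\rm C}}
\newcommand{\NF}{N_{\rm F}}
\newcommand{\p}{\partial}

\begin{document}
\title{Effective Lagrangian and Expansion of General Domain Wall Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moduli space metric of $1/4$ BPS domain wall networks is studied at arbitrary finite gauge coupling. In $U(\NC)$ gauge theory with any number of flavors, we prove that the metric of a large generic network is the kinetic energy of its walls and junctions, up to an exponentially small error. In $U(1)$ gauge theory we also treat loops of every size. We show that the metric is complete and that the total area of the loops is strictly convex along every nonconstant geodesic. Hence there are no bound orbits in the moduli approximation. The area grows like $t^{4/3}$ for any number of loops and any nonzero initial velocity.
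\end{abstract}

\section{Introduction}

Domain walls in supersymmetric (SUSY) gauge theories can join into networks which preserve a quarter of SUSY and resemble webs of branes \cite{webs}. A closed loop in such a network changes its size at no cost in energy, so the slow motion of loops is described by geodesics on a moduli space \cite{Manton}.

Sakai, Eto, Fujimori, Nagashima, Nitta and Ohashi \cite{source,action} wrote the K\"ahler potential of this space as an integral involving the solution of a nonlinear master equation. They evaluated it for a single triangle loop in two regimes. At infinite gauge coupling they obtained a power series. For a large loop they replaced the solution by the dominant vacuum weight, and recognized the result as the kinetic energy of walls and junctions. In \cite{dynamics} this observation was adopted as a rule for more complicated networks. Three examples led there to the conclusion that loops tend to grow at late times, with size proportional to $t^{2/3}$ for the triangle loop. To our knowledge, neither the rule nor the growth has been derived for general networks.

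In this paper we derive both, at every gauge coupling. Theorem~\ref{th:large} gives the metric of an arbitrary large generic network in $U(\NC)$ gauge theory, with any mixture of Abelian junctions, non-Abelian junctions and crossings. It rests on an exact identity which turns the kinetic energy of a junction into a boundary term. Theorem~\ref{th:dyn} concerns the exact metric of $U(1)$ gauge theory, including the regions where loops shrink or change shape and no asymptotic formula applies. We find that the total area of the loops always accelerates, and we determine its growth exponent.

Related asymptotic metrics have been obtained for a vortex loop \cite{amoeba} and for monopole walls \cite{CC}. Networks in higher dimensions are constructed in \cite{higher}. A convexity argument was used to exclude bound geodesics on certain monopole moduli spaces in \cite{GRG}.

\section{$1/4$ BPS Equations}

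\subsection{$U(\NC)$ Gauge Theory and Moduli Matrix}

We use the model of \cite{source}: four-dimensional ${\cal N}=2$ $U(\NC)$ gauge theory with coupling $g$, Fayet--Iliopoulos parameter $c>0$ and $\NF>\NC$ flavors. The relevant fields are the gauge field $W_\mu$, Hermitian adjoint scalars $\Sigma_\alpha$ $(\alpha=1,2)$, and an $\NC\times\NF$ Higgs field $H$. The diagonal mass matrices $M_\alpha$ define distinct vectors $m_A\in\mathbb R^2$. We put
\[
h=H/\sqrt c,\qquad \lambda=g^2c,\qquad m_*=\max_A|m_A|,\qquad |X|^2=\Tr XX^\dagger .
\]
Integrals are over the $(x^1,x^2)$ plane unless indicated, and $\p^2$ is its Laplacian. The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants independent of the moduli. The letter $\kappa$ denotes such a constant, which may decrease from line to line.

The BPS equations are
\begin{equation}
\begin{gathered}
F_{12}=i[\Sigma_1,\Sigma_2],\qquad \D_1\Sigma_2=\D_2\Sigma_1,\qquad \D_\alpha h=hM_\alpha-\Sigma_\alpha h,\\
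\D_\alpha\Sigma_\alpha=\tfrac\lambda2(1-hh^\dagger).
\end{gathered}\label{bps}
\end{equation}
The first line is solved by
\[
h=S^{-1}H_0e^{M\cdot x},\qquad \Sigma_\alpha+iW_\alpha=S^{-1}\p_\alpha S,
\]
where the constant moduli matrix $H_0$ has rank $\NC$. The second line is the master equation for $\Omega=SS^\dagger$, with source $\Omega_0=H_0e^{2M\cdot x}H_0^\dagger$. As boundary condition we require $h$, $\Sigma_\alpha$ and $(hh^\dagger)^{-1}$ to be bounded.

\subsection{BPS Solutions and Uniform Bounds}

For an $\NC\times\NC$ matrix field $\xi$, define $\nabla_\alpha\xi=\D_\alpha\xi+[\Sigma_\alpha,\xi]$ and
\begin{equation}
\cL\xi=\frac1\lambda\big(-\D_\alpha\D_\alpha\xi+[\Sigma_\alpha,[\Sigma_\alpha,\xi]]\big)+\frac12\{hh^\dagger,\xi\}.
\end{equation}
On a solution of (\ref{bps}) we have
\begin{equation}
\cL\xi=\lambda^{-1}\nabla_\alpha^*\nabla_\alpha\xi+\xi hh^\dagger,\qquad \cL\Sigma_\alpha=hM_\alpha h^\dagger. \label{LSigma}
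\end{equation}
The second identity is the covariant derivative of the master equation.

If $hh^\dagger\ge\nu>0$, Kato's inequality gives $(-\lambda^{-1}\p^2+\nu)|\xi|\le|\cL\xi|$. Solving on large discs and comparing with the Yukawa potential, we see that $\cL$ is invertible on bounded fields, with
\begin{equation}
|\cL^{-1}j|(x)\lesssim\sup_y e^{-\kappa|x-y|}|j(y)|. \label{green}
\end{equation}
We need $\nu$ to be independent of $H_0$. Existence and uniqueness were assumed in \cite{source} (see \cite{SY} for parallel Abelian walls). They follow from the same bounds by standard arguments, which we include.

\begin{lemma}\label{le:bounds}
For every $H_0$ and $\lambda>0$ there is a unique $\Omega$. For all unit vectors $n$,
\[
\nu\le hh^\dagger\le1,\qquad n\cdot\Sigma\le m_*,\qquad\text{where } \nu=\tfrac12e^{-32\NC m_*^2/\lambda}.
\]
All covariant derivatives of $h$ and $\Sigma_\alpha$ are bounded uniformly in $H_0$.
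\end{lemma}

\begin{proof}
By (\ref{bps}), the matrix $\Pi=h^\dagger h$ satisfies
\[
\p^2\Pi=4(\D_\alpha h)^\dagger\D_\alpha h+[M_\alpha,[M_\alpha,\Pi]]+\lambda(\Pi^2-\Pi).
\]
For Hermitian $X$ and $Z$, the expectation of $[Z,[Z,X]]$ in a top eigenvector of $X$ is nonnegative. So the top eigenvalue $q$ of $\Pi$ obeys $\p^2q\ge\lambda(q^2-q)$ in the barrier sense. Evaluating this at a maximum of $q-\epsilon\sqrt{1+|x|^2}$ and letting $\epsilon\to0$ gives $q\le1$. Similarly, (\ref{LSigma}) shows that the top eigenvalue $\sigma$ of $n\cdot\Sigma$, with unit eigenvector $z$, obeys $\p^2\sigma\ge\lambda(\sigma-m_*)|h^\dagger z|^2$. Hence $\sigma\le m_*$.

The lowest eigenvalue of $hh^\dagger$ is the minimum of $|rH_0e^{M\cdot x}|^2/|rS|^2$ over constant rows $r$. Since $\D_\alpha(rS)=rS\Sigma_\alpha$, its logarithm is $4m_*$-Lipschitz. Integrate the trace of the master equation over any disc of radius $8\NC m_*/\lambda$. The mean of $\Tr(1-hh^\dagger)$ is at most $1/2$, so $hh^\dagger\ge1/2$ somewhere in the disc. This gives $hh^\dagger\ge\nu$ at its center. As $F_{12}$ is bounded, interior elliptic estimates give the derivative bounds.

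For existence, vary $S\to Se^\xi$ with $\xi$ Hermitian. The linearization of $\frac2\lambda\D_\alpha\Sigma_\alpha-1+hh^\dagger$ is $-2\cL$. The choice $S=\Omega_0^{1/2}$ has $hh^\dagger=1$ and $\Sigma_\alpha=hM_\alpha h^\dagger$, so its error is $O(m_*^2/\lambda)$. After rescaling $x$ by $\sqrt\lambda$, the inverse function theorem in uniform H\"older spaces gives a solution for large $\lambda$. The set of $\lambda>0$ admitting a solution is open by the same theorem, and closed by the bounds above.

For uniqueness we use Donaldson's distance function \cite{Donaldson}. Given two solutions, $k=S^\dagger\Omega'^{-1}S$ satisfies
\[
\p^2\,\Tr(k+k^{-1}-2)\ge\lambda\,\Tr\big[(k+1)(k+k^{-1}-2)hh^\dagger\big]\ge\lambda\nu\,\Tr(k+k^{-1}-2).
\]
This trace is bounded and nonnegative, so it vanishes and $k=1$.
\end{proof}

\section{Webs of Walls}\label{sec:webs}

A vacuum is a set $I$ of $\NC$ flavors. Let $p_I$ be the corresponding minor of $H_0$, and let $m_I=\sum_{A\in I}m_A$. For the vacua with $p_I\ne0$, define
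\[
\cW_I=\log|p_I|+m_I\cdot x,\qquad \pi_I=e^{2\cW_I}/\det\Omega_0 .
\]
The Cauchy--Binet formula gives $\sum_I\pi_I=1$. Ratios of positive exponential sums, such as products of the $\pi_I$, have logarithmic gradients bounded in terms of the masses alone. We call such functions \emph{slowly varying}.

The grid diagram is the convex hull of these $m_I$, which we assume to be two-dimensional. A vacuum is \emph{external} if $m_I$ lies on its boundary, and \emph{internal} otherwise. For an internal vacuum, $\pi_I$ decays exponentially in $|x|$.

For real numbers $b_I$, the web $\Gamma(b)$ is the corner locus of $\max_I(b_I+m_I\cdot x)$. We call $b$ a \emph{simple shape} if, at each vertex $v$, the maximizing vacua span a nondegenerate triangle or parallelogram of one of the following types \cite{webs}.
\begin{center}
\begin{tabular}{lll}
Abelian junction & $\langle..A\rangle,\langle..B\rangle,\langle..C\rangle$ & $Y_v=-\Delta_v/g^2$\\
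non-Abelian junction & $\langle..AB\rangle,\langle..BC\rangle,\langle..CA\rangle$ & $Y_v=+\Delta_v/g^2$\\
crossing & $\langle..AC\rangle,\langle..AD\rangle,\langle..BC\rangle,\langle..BD\rangle$ & $Y_v=0$
\end{tabular}
\end{center}
The dots stand for common flavors, $\Delta_v$ is twice the area of the triangle $m_Am_Bm_C$, and $Y_v$ is the junction charge. Each wall then separates two vacua $\langle..A\rangle$ and $\langle..B\rangle$. Both are external if the wall is an infinite leg.

A \emph{large network} of shape $b$ and size $L$ is a moduli matrix with the same set of nonzero minors and
\begin{equation}
\big|\log|p_I|-Lb_I\big|\le\epsilon L . \label{large}
\end{equation}

Simple shapes are generic in the following sense, although the proofs do not use this. If $b$ is a limit of $L^{-1}\log|p_I|$, then for each $y\in\mathbb R^{\NF}$ the sets maximizing $b_I+\sum_{A\in I}y_A$ are the bases of a matroid \cite{matroid}. The table lists all two-dimensional matroid polytopes. Rescaling the columns of $H_0$ adds $\sum_{A\in I}y_A$ to $b_I$, and by transversality the result is simple for $y$ outside finitely many hyperplanes.

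\section{Effective Lagrangian of General Networks}

Let $H_0$ move with velocity $\delta H_0$. Put $f=S^{-1}\delta H_0e^{M\cdot x}$ and $\xi=S^{-1}\dot S-iW_0$. Then $\D_0h=f-\xi h$ and $\D_0\Sigma_\alpha+iF_{0\alpha}=\nabla_\alpha\xi$. The effective Lagrangian $K_{ij^*}\dot\phi^i\dot\phi^{j*}$ of \cite{source} is the kinetic energy
\begin{equation}
G=c\int\cE,\qquad \cE=\lambda^{-1}|\nabla_\alpha\xi|^2+|f-\xi h|^2,\qquad \cL\xi=fh^\dagger . \label{G}
\end{equation}
The Hermitian part of the last equation is the linearized master equation, and its anti-Hermitian part is the Gauss law. We take the solution for which $\D_0h$ is bounded. Multiplying the equation by $\xi^\dagger$ and taking the trace gives
\begin{equation}
\cE=\Tr[(f-\xi h)f^\dagger]+\lambda^{-1}\p_\gamma\Tr[(\nabla_\gamma\xi)\xi^\dagger]. \label{onshell}
\end{equation}

\subsection{Metric at Arbitrary Loop Sizes}

At infinite coupling the metric is $G_\infty=c\int\cV$, where
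\begin{equation}
\cV=\delta\bar\delta\log\det\Omega_0=\sum_{I<J}\pi_I\pi_J|\omega_I-\omega_J|^2,\qquad \omega_I=\delta p_I/p_I. \label{V}
\end{equation}
Thus $\cV$ is the variance of $\omega$ in the distribution $\pi$. The formula extends by continuity to vanishing minors, and $\cV$ is slowly varying.

\begin{lemma}\label{le:local}
We always have $\cE\ge\nu\cV$. If $\cV$ is bounded, then uniformly in $H_0$,
\begin{equation}
\cE(x)\lesssim\int d^2y\,e^{-\kappa|x-y|}\cV(y). \label{local}
\end{equation}
In particular, $G\asymp G_\infty$ on the whole moduli space.
\end{lemma}

\begin{proof}
Split $f=\xi_0h+f_\perp$ with $f_\perp h^\dagger=0$. Then $\cV=|(hh^\dagger)^{-1/2}f_\perp|^2$, so $\cE\ge|f_\perp|^2\ge\nu\cV$. From $\D_\alpha f=fM_\alpha-\Sigma_\alpha f$ and $\D_\alpha(f_\perp h^\dagger)=0$ we find
\[
\D_\alpha f_\perp=f_\perp M_\alpha-\Sigma_\alpha f_\perp-(\nabla_\alpha\xi_0)h,\qquad
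\nabla_\alpha\xi_0=2f_\perp M_\alpha h^\dagger(hh^\dagger)^{-1}.
\]
By Lemma~\ref{le:bounds}, $f_\perp$, $\nabla\xi_0$ and $\nabla^*\nabla\xi_0$ are therefore $O(\cV^{1/2})$ pointwise. The field $\chi=\xi-\xi_0$ is the bounded solution of $\cL\chi=-\lambda^{-1}\nabla^*\nabla\xi_0$. Eq.~(\ref{green}) and the interior gradient estimate give $\cE(x)\lesssim\sup_ye^{-\kappa|x-y|}\cV(y)$. Slow variation of $\cV$ turns this into (\ref{local}). It also shows that an integrable $\cV$ is bounded, which gives the last claim.
\end{proof}

In the rest of this section we consider variations $\delta p_I=\omega_Ip_I$. These are all the variations if no minor vanishes. For $I,J$ on a common side of the grid diagram, $\pi_I\pi_J$ has a positive limit along outward normal rays. So $G$ is finite exactly when $\omega_I$ is the same for all external vacua, in agreement with \cite{source}. Rescaling $H_0$, we set this common value to zero, and write $\|\omega\|=\max_I|\omega_I|$.

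\subsection{Metric at Large Loops}

At each vertex $v$ of a simple shape, choose three of its vacua. Let $X_v$ be the point where their weights $\cW_I$ agree. Let $u_v\in\mathbb C^2$ be the vector for which their values of $\omega_I-u_v\cdot m_I$ agree. Then $-{\rm Re}\,u_v$ is the velocity of the vertex, and ${\rm Im}\,u_v$ describes the rotation of the phases. For a finite wall $\langle IJ\rangle$ with ends $v,v'$, put $\ell_{IJ}=|X_v-X_{v'}|$.

\begin{theorem}\label{th:large}
Fix $\NC$, the masses, $g$, $c$ and a simple shape $b$. There are $\epsilon,\kappa,L_0>0$ such that, uniformly for networks (\ref{large}) with $L\ge L_0$ and for normalizable $\omega$,
\begin{equation}
G=\sum_{{\rm finite\ walls}}\frac{c\,\ell_{IJ}}{2|m_I-m_J|}\,|\omega_I-\omega_J|^2+\sum_v\frac{Y_v}{2}|u_v|^2+O\big(e^{-\kappa L}\|\omega\|^2\big). \label{main}
\end{equation}
\end{theorem}

\begin{proof}
Take $\|\omega\|=1$, and write $\approx$ for equality up to $O(e^{-\kappa L})$. Powers of $L$ are absorbed by decreasing $\kappa$.

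\emph{Step 1: cutting the web.} At a crossing we have the Pl\"ucker relation
\[
p_{..AC}\,p_{..BD}\pm p_{..AD}\,p_{..BC}\pm p_{..AB}\,p_{..CD}=0 .
\]
The three products have the same total mass, and $\langle..AB\rangle$ is not maximal at the vertex. For small $\epsilon$ the last product is therefore exponentially smaller than the others. The relation and its variation show that both $z_I=\log|p_I|$ and $z_I=\omega_I$ satisfy
\[
z_{..AC}+z_{..BD}\approx z_{..AD}+z_{..BC}.
\]
So the choice of three vacua is immaterial. By linear projection we can also choose $a_I\approx\log|p_I|$ satisfying all these relations exactly. Then $L^{-1}\Gamma(a)$ is a small deformation of $\Gamma(b)$ with the same vacua at each vertex. Put $\cW=\max_I(a_I+m_I\cdot x)$.

Fix a small $d>0$ depending on $b$, and take $\epsilon\ll d$. Cut the $dL$-neighborhood of $\Gamma(a)$ perpendicularly at the midpoint of each finite wall, and at distance $L$ along each leg. This leaves one bounded piece $U_v$ for each vertex.

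A nonzero term of (\ref{V}) contains an internal vacuum $I$. For the shape $b$, twice the maximal weight minus the weights of $I$ and $J$ grows linearly at infinity, and vanishes only on finite walls and vertices. Hence $\cV\lesssim e^{-\kappa(L+|x|)}$ at distance more than $dL/2$ from the finite walls and vertices of $\Gamma(a)$. Since $\cV\lesssim1$ everywhere, Lemma~\ref{le:local} gives $G\approx c\sum_v\int_{U_v}\cE$.

\emph{Step 2: reduction to translations.} For $u\in\mathbb C^2$, the complexified translation $\delta H_0=H_0\,u\cdot M$ has $\omega_I=u\cdot m_I$. By (\ref{LSigma}) it has $\xi=u\cdot\Sigma$ exactly, so its density is
\[
\cE_u=\lambda^{-1}|\nabla_\gamma(u\cdot\Sigma)|^2+|u\cdot\D h|^2 .
\]
Within distance $dL$ of $U_v$, we have $\pi_I\approx0$ unless $I$ belongs to $v$. On the vacua of $v$, $\omega_I-u_v\cdot m_I$ is constant up to $O(e^{-\kappa L})$. Apply Lemma~\ref{le:local} to $\delta H_0-H_0\,u_v\cdot M$. Since $\cE^{1/2}$ is a pointwise seminorm in $\delta H_0$, we get $\cE\approx\cE_{u_v}$ on $U_v$.

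\emph{Step 3: an exact identity.} Define
\[
\Phi=\Tr hh^\dagger+\log\det\Omega,\qquad T_{\alpha\beta}=\Tr\Sigma_\alpha\Sigma_\beta,\qquad \vartheta_\alpha=\p_1T_{2\alpha}-\p_2T_{1\alpha}.
\]
Since $\D_\gamma\Sigma_\alpha$ is symmetric in its indices,
\[
C_{\beta\gamma\alpha}\equiv\Tr\Sigma_\beta\D_\gamma\Sigma_\alpha=\tfrac12(\p_\gamma T_{\alpha\beta}+\p_\alpha T_{\gamma\beta}-\p_\beta T_{\gamma\alpha}).
\]
Eqs.~(\ref{bps}) and $\Tr\Sigma_\beta=\frac12\p_\beta\log\det\Omega$ give
\[
\Tr(\D_\alpha h)M_\beta h^\dagger=\tfrac12\p_\alpha\Tr hM_\beta h^\dagger,\qquad
\Tr hM_\beta h^\dagger=\tfrac12\p_\beta\Phi-\tfrac2\lambda C_{\beta\gamma\gamma}.
\]
Also $\Tr[\Sigma_\gamma,\Sigma_\alpha]\Sigma_\beta=0$, because two of the indices coincide. Thus (\ref{onshell}) becomes
\begin{align}
\cE_u&=u_\alpha\bar u_\beta\Big[\frac14\p_\alpha\p_\beta\Phi+\frac1\lambda(\p_\gamma C_{\beta\gamma\alpha}-\p_\alpha C_{\beta\gamma\gamma})\Big]\nonumber\\
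&=\frac14(u\cdot\p)(\bar u\cdot\p)\Phi+\frac{|u|^2}{2\lambda}(\p_1\vartheta_2-\p_2\vartheta_1). \label{identity}
\end{align}

\emph{Step 4: the fields on $\p U_v$.} Away from the cuts, the boundary lies at distance $dL$ from the web, where one $\pi_I\approx1$. Lemma~\ref{le:local} gives $\cE_u\approx0$ there for all unit $u$. So $\D h\approx0$ and $\D\Sigma\approx0$, and (\ref{bps}) gives $hh^\dagger\approx1$ and $\Sigma_\alpha\approx hM_\alpha h^\dagger$. Since $\pi_I\approx1$, the columns of $h$ in $I$ form an almost unitary matrix, and the other columns are $\approx0$. We also have everywhere
\begin{equation}
\p_n\Phi=2\sum_I\pi_I\,n\cdot m_I+O(|\D_nh|), \label{dPhi}
\end{equation}
because $\Phi=\log\det\Omega_0+\Tr hh^\dagger-\log\det hh^\dagger$. Put $\Phi_0=\NC+2\cW$. On this part of the boundary we conclude that
\[
\Phi\approx\Phi_0,\qquad\p\Phi\approx\p\Phi_0,\qquad T_{\alpha\beta}\approx\sum_{A\in I}m_{A\alpha}m_{A\beta},\qquad\vartheta\approx0 .
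\]

On a cut, let $t$ point along the wall away from $v$, and let $(t,n)$ be a positive orthonormal frame. Suppose $n$ points from $\langle..B\rangle$ to $\langle..A\rangle$. Then $t\cdot m_A=t\cdot m_B$ and $n\cdot(m_A-m_B)=|m_A-m_B|$. Only these two vacua contribute near the cut, so Lemma~\ref{le:local} gives $\cE_t\approx0$. Hence $\D_th\approx0$ and $\D_t\Sigma_\alpha=\D_\alpha\Sigma_t\approx0$. With (\ref{dPhi}), this gives $\p_t(\Phi-\Phi_0)\approx0$ and $\p_tT_{nn}\approx0$ on the cut.

\emph{Step 5: integration.} Integrate (\ref{identity}) over $U_v$ with $u=u_v$. We may replace $\Phi$ by $\Phi_0$ in the first term. Indeed, the only boundary terms of $\Phi-\Phi_0$ that are not pointwise small are the derivatives $\p_n(\Phi-\Phi_0)$ on the cuts, and these integrate to small end values.

The Hessian of $\Phi_0$ is $2|m_I-m_J|\,n_\alpha n_\beta$ times length measure on each wall. The first term thus gives $|u_v\cdot(m_I-m_J)|^2/(2|m_I-m_J|)$ per unit length. Here $u_v\cdot(m_I-m_J)\approx\omega_I-\omega_J$, which vanishes on legs. Summing over $v$ gives the first sum in (\ref{main}).

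On a cut, $\vartheta_n=\p_tT_{nn}-\p_nT_{tn}$. Therefore
\[
\oint_{\p U_v}\vartheta_\alpha dx^\alpha\approx-\sum_{{\rm walls\ at}\ v}|m_A-m_B|\;t\cdot m_A .
\]
A wall extends in the direction in which the other vacua at $v$ lose weight. At an Abelian junction, $t$ is thus the outward normal of a side of the triangle $m_Am_Bm_C$, and the sum equals $\Delta_v$. At a non-Abelian junction $t$ is the inward normal, and the sum is $-\Delta_v$. At a crossing, opposite walls cancel. In each case the contour integral is $\approx g^2Y_v$, which gives the second sum in (\ref{main}).
\end{proof}

The junction terms can be absorbed into the walls. The cotangent formula for a triangle reads $\Delta_v|u_v|^2=\sum\cot\theta\,|\omega_I-\omega_J|^2$, where $\theta$ is the angle opposite the side $m_Im_J$. So, with the same error,
\begin{equation}
G\simeq\frac12\sum_{{\rm finite\ walls}}\Big[\frac{c\,\ell_{IJ}}{|m_I-m_J|}+\frac{\varepsilon_v\cot\theta_v+\varepsilon_{v'}\cot\theta_{v'}}{g^2}\Big]\,\Big|\delta\log\frac{p_I}{p_J}\Big|^2 .
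\end{equation}
Here $\varepsilon=-1$ at an Abelian end, $\varepsilon=+1$ at a non-Abelian end, and a crossing contributes nothing.

As a check, take $\NC=1$, $H_0=(1,1,1,e^{r+i\theta})$ and $m_4=0$. Let $\Delta$ be twice the area of the outer triangle, and let $\alpha_i$ be the barycentric coordinates of $m_4$. Then (\ref{main}) gives
\[
2G\simeq\frac c\Delta\Big[\frac r{\alpha_1\alpha_2\alpha_3}-\frac1{g^2c}\Big(\frac{|m_1-m_2|^2}{\alpha_3}+{\rm cyclic}\Big)\Big](\dot r^2+\dot\theta^2),
\]
which is the triangle loop metric of \cite{source,dynamics}.

\section{Dynamics of Loops}

Now let $\NC=1$ and $H_0=(\phi_A)$. The external entries are fixed and nonzero. The internal entries form the modulus $\phi\in\mathbb C^N$, where $N\ge1$ is the maximal number of loops. Constants may now depend on the external entries. Put $\rho_A=|h^A|^2$ and
\[
\mu_A=\int\big(\rho_A-\rho_A|_{\phi=0}\big),\qquad \cA=\sum_{A\ {\rm internal}}\mu_A .
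\]
The function $\rho_A$ is close to $1$ deep inside the vacuum region $\langle A\rangle$, and close to $0$ far from it. For internal $A$, $\mu_A=\int\rho_A$ is thus the area of the loop $A$, smeared over the width of the walls, and $\cA$ is the total area. Let $Q_A$ be the conserved charge conjugate to $\arg\phi_A$.

\begin{theorem}\label{th:dyn}
For any distinct masses, any external entries and any gauge coupling, the following hold.
\begin{enumerate}
\item[(a)] $G$ is a smooth and complete K\"ahler metric on $\mathbb C^N$.
\item[(b)] Along every geodesic with kinetic energy $E>0$, we have $\ddot\cA>0$ at all times, and
\[
\cA(t)\asymp(Et^2)^{2/3}
\]
for all sufficiently large $|t|$. The constants do not depend on the geodesic.
\item[(c)] Suppose the internal mass $m_A$ lies on no segment joining two other masses. Then along such a geodesic, for large $t$,
\[
\int_0^t\frac{Q_A^2\,dt'}{(1+\mu_A)^2}\lesssim E^{2/3}t^{1/3}.
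\]
In particular, if $Q_A\ne0$ and $0<\gamma<1/3$, the fraction of $[0,t]$ on which $\mu_A\le t^\gamma$ tends to zero.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Equation of Motion for the Areas}

Put $\psi=\log\Omega$, $s_A=\log|\phi_A|^2$ and $\rho=\sum_A\rho_A$. Then
\[
\p^2\psi=\lambda(1-\rho),\qquad\rho_A=e^{s_A+2m_A\cdot x-\psi}=\rho\,\pi_A,\qquad\cL=-\lambda^{-1}\p^2+\rho .
\]
By the implicit function theorem, $\psi$ is smooth in the $|\phi_A|^2$, also where internal entries vanish. By (\ref{green}), its derivatives with respect to the internal entries decay exponentially in $|x|$, together with their spatial derivatives. This justifies the integrations by parts below. It also gives
\begin{equation}
\sum_{{\rm all}\ A}\mu_A=-\lambda^{-1}\int\p^2(\psi-\psi|_{\phi=0})=0. \label{sumrule}
\end{equation}

We first work where all $\phi_A\ne0$. For $\sigma\in\mathbb R^{\NF}$, a subscript $\sigma$ denotes the derivative $\p_\sigma=\sum_A\sigma_A\p/\p s_A$. Differentiating the master equation gives
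\begin{equation}
\cL\psi_\sigma=\sum_A\sigma_A\rho_A,\qquad\cL\psi_{\sigma\sigma}=\sum_A\rho_A(\sigma_A-\psi_\sigma)^2. \label{var}
\end{equation}
In particular, the functions $\psi_A=\p\psi/\p s_A=\cL^{-1}\rho_A$ are positive and sum to $1$. On nonnegative functions we have $\cL^{-1}\ge(1-\lambda^{-1}\p^2)^{-1}$. The variance ${\rm Var}_\pi\sigma$ is slowly varying, so
\begin{equation}
\cL\psi_{\sigma\sigma}\ge\nu\,{\rm Var}_\pi\sigma,\qquad\psi_{\sigma\sigma}\gtrsim{\rm Var}_\pi\sigma . \label{convex}
\end{equation}
By uniqueness, the spatial derivative along $n$ equals $\p_k$ with $k_A=2n\cdot m_A$. Thus $\psi$ is convex jointly in $x$ and $s$.

A normalizable variation has $\omega_A=\dot\phi_A/\phi_A$ for internal $A$, and $\xi=\sum_A\omega_A\psi_A$. Eq.~(\ref{onshell}) gives
\[
G=c\sum_A\bar\omega_A\int\rho_A(\omega_A-\xi)=c\sum_{A,B}\frac{\p\mu_A}{\p s_B}\,\bar\omega_A\omega_B .
\]
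The matrix $\p\mu_A/\p s_B=\int\rho_A(\delta_{AB}-\cL^{-1}\rho_B)$ is symmetric. Hence $c\mu_A=\p K/\p s_A$ for a K\"ahler potential $K(s)$. Since $\mu_A/|\phi_A|^2$ is smooth in the $|\phi_B|^2$, the metric is smooth on $\mathbb C^N$. It is positive definite by Lemma~\ref{le:local}.

With subscripts denoting $s$-derivatives, the geodesic equation is $K_{AB}\dot\omega_B+K_{ABC}\omega_B\omega_C=0$. Using $\dot s=\omega+\bar\omega$, we obtain for internal $A$
\begin{equation}
\ddot\mu_A=2\sum_{B,C}\frac{\p^2\mu_A}{\p s_B\p s_C}\,\omega_B\bar\omega_C . \label{eom}
\end{equation}
So convexity in $s$ implies convexity along geodesics. The real and imaginary parts of $\omega$ contribute separately, and it suffices to consider real $\omega$.

\subsection{Convexity of the Area}

Let $\omega$ be real and zero on the external flavors. Put $\eta=\psi_\omega$ and $\zeta=\psi_{\omega\omega}$. A prime denotes the derivative along a unit vector $n$, and $k_A=2n\cdot m_A$.

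\begin{lemma}\label{le:ext}
For every external flavor $B$, $\p_\omega^2\mu_B\le0$. The function $\cA$ has positive definite covariant Hessian on all of $\mathbb C^N$.
\end{lemma}

\begin{proof}
Choose $n$ to be an inward normal of the grid diagram at $m_B$. Then $k_A\ge k_B$ for all $A$, strictly for internal $A$. Therefore $\psi'-k_B=\sum_A\psi_A(k_A-k_B)$ is positive, and $\tau=\eta/(\psi'-k_B)$ is bounded. Using $\rho_B'=-(\psi'-k_B)\rho_B$, we find
\[
-\p_\omega^2\rho_B=\rho_B(\zeta-\eta^2)=\rho_B(\zeta-2\tau\eta'+\tau^2\psi'')+(\rho_B\tau\eta)'.
\]
The last term integrates to zero along each line parallel to $n$. At each point, the expression $\zeta-2\tau\eta'+\tau^2\psi''$ equals $\psi_{\sigma\sigma}$ with $\sigma=\omega-\tau k$. By (\ref{convex}),
\[
-\p_\omega^2\mu_B\gtrsim\int\pi_B\,{\rm Var}_\pi(\omega-\tau k)\ge0 .
\]

Choose an external $C$ with $k_C\ne k_B$. For internal $A$, keeping only the pairs $AB$ and $BC$ in the variance gives
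\[
{\rm Var}_\pi(\omega-\tau k)\gtrsim\pi_A\pi_B\pi_C\,\omega_A^2
\]
for every $\tau$. By (\ref{sumrule}), $\cA=-\sum_{B\ {\rm external}}\mu_B$. So (\ref{eom}) gives
\[
\ddot\cA\gtrsim\sum_{A\ {\rm internal}}|\dot\phi_A|^2\int\pi_B^2\pi_C\,e^{2m_A\cdot x}/\Omega_0 .
\]
This bound extends by continuity to vanishing $\phi_A$, where it remains positive definite.
\end{proof}

The growth exponent requires a bound that is also effective for loops far from the external vacua. For this we use the weighted area
\[
\cB=\sum_{A\ {\rm internal}}(m_*^2-|m_A|^2)\,\mu_A .
\]
The weights are positive, so $\cB\asymp\cA$. Define also
\[
\cJ(\omega)=\sum_{m_A,m_B,m_C\ {\rm not\ collinear}}|\omega_A-\omega_B|^2\int\pi_A\pi_B\pi_C .
\]

\begin{lemma}\label{le:quad}
$\p_\omega^2\cB\gtrsim\cJ(\omega)$.
\end{lemma}

\begin{proof}
By (\ref{sumrule}),
\[
\cB=-\sum_{{\rm all}\ A}|m_A|^2\mu_A-\sum_{B\ {\rm external}}(m_*^2-|m_B|^2)\mu_B .
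\]
The second term is convex by Lemma~\ref{le:ext}. The second derivative of the first is $-\frac14\sum_nZ_n$, where $n$ runs over an orthonormal basis and
\[
Z_n=\p_\omega^2\sum_Ak_A^2\mu_A=\int\sum_Ak_A^2\rho_A\big[(\omega_A-\eta)^2-\zeta\big].
\]
From $\rho_A'=(k_A-\psi')\rho_A$ and (\ref{var}) we get
\begin{align*}
k_A^2\rho_A&=\rho_A''+2\psi'\rho_A'+(\psi''+\psi'^2)\rho_A,\\
\sum_Ak_A^2\rho_A&=\cL(\psi''+\psi'^2)+\tfrac2\lambda|\p\psi'|^2 .
\end{align*}
Insert the first identity in the term with $(\omega_A-\eta)^2$, and the second in the term with $\zeta$. The contributions of $\psi''+\psi'^2$ cancel, because $\cL$ is symmetric and $\cL\zeta=\sum_A\rho_A(\omega_A-\eta)^2$. Next move the derivatives off $\rho_A$, and use $\sum_A\rho_A(\omega_A-\eta)=-\lambda^{-1}\p^2\eta$. The result is
\[
Z_n=\int\Big[2\rho\eta'^2+\frac2\lambda\eta''\p^2\eta-2\psi''\cL\zeta-\frac4\lambda\psi'\eta'\p^2\eta-\frac2\lambda\zeta|\p\psi'|^2\Big].
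\]
Further integrations by parts give
\[
\int\eta''\p^2\eta=\int|\p\eta'|^2,\qquad
-\int\psi'\eta'\p^2\eta=\int\Big(\eta'\,\p\psi'\cdot\p\eta-\frac12\psi''|\p\eta|^2\Big).
\]
We arrive at the exact identity
\begin{equation}
-Z_n=\int\big[\psi''\cL\zeta+\zeta\cL\psi''-2\eta'\cL\eta'\big]+\frac2\lambda\int\big[\psi''|\p\eta|^2-2\eta'\,\p\psi'\cdot\p\eta+\zeta|\p\psi'|^2\big]. \label{bochner}
\end{equation}

Let
\[
X=\begin{pmatrix}\psi''&\eta'\\ \eta'&\zeta\end{pmatrix},
\]
and let $X_0$ be the covariance matrix of $(k,\omega)$ in the distribution $\pi$. By (\ref{convex}), $X\gtrsim X_0$ and $\cL X\gtrsim X_0$ as quadratic forms. The second integrand in (\ref{bochner}) is the sum of the values of $X$ on the vectors $(\p_\alpha\eta,-\p_\alpha\psi')$, so it is nonnegative. The first integrand is ${\rm tr}[({\rm adj}\,X)\,\cL X]$, which is monotone in each of the two nonnegative matrices. It is therefore at least a constant times
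\[
\det X_0=\sum_{A<B<C}\pi_A\pi_B\pi_C\big[(\omega_B-\omega_A)(k_C-k_A)-(\omega_C-\omega_A)(k_B-k_A)\big]^2 .
\]
After summing over $n$, the square is positive definite in the differences of $\omega$ for every noncollinear triple. This proves the lemma.
\end{proof}

\subsection{Expansion at Late Times}

Put $R=1+\log(1+|\phi|^2)$.

\begin{lemma}\label{le:poincare}
$G\lesssim R\,\cJ(\omega)$ and $\sup_x\cV\lesssim\cJ(\omega)$.
\end{lemma}

\begin{proof}
Take $A$ internal, $B\ne A$, and a unit vector $n\perp m_A-m_B$. Then
\begin{equation}
\p_n(\pi_A\pi_B)=-4\sum_Cn\cdot(m_C-m_A)\,\pi_A\pi_B\pi_C, \label{pair}
\end{equation}
and only noncollinear triples contribute. Integrate (\ref{pair}) along a ray from $x$ to infinity. By slow variation, the line integral of $\pi_A\pi_B\pi_C$ is bounded by a constant times its plane integral. This proves the second claim.

Multiplying (\ref{pair}) by $n\cdot x$ and integrating gives
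\[
\int\pi_A\pi_B\lesssim\sum_C\int|x|\,\pi_A\pi_B\pi_C ,
\]
again over noncollinear triples. The centroid of such a triple is interior to the grid diagram. Thus $e^{2(m_A+m_B+m_C)\cdot x}/\Omega_0^3$ is $O(e^{-\kappa|x|})$ uniformly in $\phi$, while it is at least $e^{-R/\kappa}$ on the unit disc. This function is proportional to $\pi_A\pi_B\pi_C$, so the mean of $|x|$ in that density is $O(R)$. Hence $\int\cV\lesssim R\cJ$, and Lemma~\ref{le:local} gives the first claim.
\end{proof}

Combining (\ref{eom}) with Lemmas~\ref{le:quad} and \ref{le:poincare}, we obtain along any geodesic
\begin{equation}
\ddot\cB\gtrsim E/R+\sup_x\cV. \label{virial}
\end{equation}
By continuity this also holds where some $\phi_A$ vanish.

For internal $A$ we have $\pi_A\lesssim\min(1,e^{R-\kappa|x|})$. For large $R$, the internal weights dominate on the disc $|x|\le\kappa R$. Hence $1+\cB\asymp R^2$.

For $B\ne A$ we also have $\pi_A\pi_B\le e^{-|s_A-s_B+2(m_A-m_B)\cdot x|}$. Together with the bound on $\pi_A$, this gives $\int\pi_A\pi_B\lesssim R$. So $G\lesssim R$ on the vector with internal components $\omega_A=m_*^2-|m_A|^2$. Up to a constant factor, $\dot\cB$ is the real inner product of this vector with the velocity. Along any curve, the Cauchy--Schwarz inequality therefore gives
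\begin{equation}
|\dot\cB|\lesssim\sqrt{ER},\qquad\Big|\frac d{dt}(1+\cB)^{3/4}\Big|\lesssim\sqrt E . \label{speed}
\end{equation}
Thus $(1+\cB)^{3/4}$ is a proper Lipschitz function, and the metric is complete. This proves (a).

On a geodesic, (\ref{speed}) gives $\cB\lesssim(Et^2)^{2/3}$ and $R\lesssim(Et^2)^{1/3}$ for large $|t|$. Then (\ref{virial}) gives $\ddot\cB\gtrsim E^{2/3}|t|^{-2/3}$. Integrating twice yields $\cB\gtrsim(Et^2)^{2/3}$ for large $|t|$. With Lemma~\ref{le:ext}, this proves (b).

For (c), the charge is $Q_A=2c\,{\rm Im}\int\rho_A(\omega_A-\xi)$. Since $\rho_A|\omega_A-\xi|^2\le\cE$, Lemma~\ref{le:local} gives
\[
|Q_A|\lesssim(\sup_x\cV)^{1/2}\int\rho_A^{1/2}.
\]
We claim that $\int\rho_A^{1/2}\lesssim1+\mu_A$. Let $x_0$ minimize the convex function $w=\max_{B\ne A}(\cW_B-\cW_A)$.

If $w(x_0)\le0$, then $\rho_A(x_0)\ge\nu/\NF$. Convexity of $\psi$ gives $\rho_A(x_0+y/2)^2\ge\rho_A(x_0)\rho_A(x_0+y)$. Hence $\int\rho_A^{1/2}\le4\mu_A\,\rho_A(x_0)^{-1/2}\lesssim\mu_A$.

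If $w(x_0)>0$, note that $m_A$ lies in the convex hull of the masses attaining the maximum at $x_0$. By hypothesis it is interior to a triangle of them. So $w\ge\kappa|x-x_0|$, and $\rho_A\le e^{-2w}$ gives $\int\rho_A^{1/2}\lesssim1$.

The claim and (\ref{virial}) give $Q_A^2/(1+\mu_A)^2\lesssim\ddot\cB$. Integrating in time and using (\ref{speed}) proves the inequality in (c). The time spent with $\mu_A\le t^\gamma$ is then $O(t^{1/3+2\gamma})=o(t)$. This completes the proof of Theorem~\ref{th:dyn}. \hfill$\Box$

\medskip
Some condition on the initial data is needed for an individual loop to grow, since $\phi_A=0$ is a totally geodesic submanifold. The restriction to $\NC=1$ in (b) reflects a real difference: the $U(2)$ sandglass geometry described in \cite{dynamics} has a closed geodesic at its waist.

\section{Conclusion}

\begin{enumerate}
\item In $U(\NC)$ gauge theory, the metric at any finite coupling is uniformly equivalent to the explicit metric at infinite coupling.
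\item The effective Lagrangian of every large network of simple shape is given by (\ref{main}), with an exponentially small error. This extends the triangle loop result of \cite{source} and proves the rule used in \cite{dynamics}.
\item In $U(1)$ gauge theory the moduli space of loops is smooth and complete, and the total area is strictly convex on it. There are no bound orbits at any coupling.
\item In the moduli approximation, the total area of the Abelian loops grows like $(Et^2)^{2/3}$ for every motion with $E>0$. For generic masses, each charged loop is large for all but a vanishing fraction of the time.
\item We have not determined the sharp decay rate in (\ref{main}), nor the asymptotic metric at shapes that are not simple. The classification of bound orbits of non-Abelian networks is also left open.
\end{enumerate}

\end{document}
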